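\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{linearprogram}[theorem]{Linear program}

\newcommand{\vcsp}[1][\Gamma]{\textnormal{\textsc{VCSP}($#1$)}}
\newcommand{\poly}[1][d]{\textnormal{\textsc{Poly}$_{#1}$}}
\newcommand{\collapse}{\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\moves}{\leadsto}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\ori}{\mathrm{or}}

\title{Tight Kernels for Finite-Valued CSPs\\ Parameterized by the Number of Variables}
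\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how far an $n$-variable instance of a valued constraint satisfaction problem can be shrunk in polynomial time. To every finite set $\Gamma$ of rational-valued cost functions on a finite domain we assign a computable integer $d_\Gamma$. If $d_\Gamma=0$, the problem is solvable in polynomial time. Otherwise $d_\Gamma\geq2$, and $d_\Gamma$ is the optimal exponent of the kernel size.
\begin{enumerate}
\item[(1)] Every instance of total weight $W$ can be reduced in polynomial time to an equivalent instance with $\Oh(n^{d_\Gamma})$ constraints and $\Oh(n^{d_\Gamma}\log(nW))$ bits.
\item[(2)] Even for polynomial $W$, no polynomial-time compression achieves $\Oh(n^{d_\Gamma-\eps})$ bits for any $\eps>0$, unless $\collapse$.
\end{enumerate}
This determines the compressibility of \textsc{Max CSP} over every finite domain. Jansen and W{\l}odarczyk [ESA 2020] solved the Boolean case and left larger domains open. Their exponent is the degree of the cost functions. Already on three elements, the true exponent can be $2$ while the degree is arbitrarily large, even for a core.

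The lower bound is a direct gadget reduction. The upper bound rests on a persistency theorem for all finite-valued languages: the basic LP relaxation, with a fixed rule for breaking ties, finds a list for every variable such that the lists retain an optimal assignment and the objective has degree at most $\max\{1,d_\Gamma\}$ on them. The proof adapts the block decomposition and the blow-up of fractional solutions that Greilhuber et al.\ developed for conservative problems on graphs of bounded treewidth.
\end{abstract}

\section{Introduction}

Let $D$ be a finite set. A \emph{finite-valued language} over $D$ is a finite set $\Gamma$ of cost functions $f:D^r\to\Q$, where the arity $r$ may depend on $f$. An instance of the \textsc{Valued Constraint Satisfaction Problem} \vcsp{} has $n$ variables, a list of constraints, and a target. Each constraint applies a function of $\Gamma$ to a tuple of variables and has a positive integer weight. The question is whether some assignment of values from $D$ has weighted cost at most the target. We write $W$ for the sum of the weights. With $\{0,1\}$-valued functions this is \textsc{Max CSP}, which includes \textsc{Max Cut}, \textsc{Max $q$-Cut}, and \textsc{Max $r$-Sat}.

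Thapper and \v{Z}ivn\'y~\cite{TZ16} proved that each of these problems is polynomial-time solvable or \textsf{NP}-hard. On the hard side, one can still ask how much of an instance can be disposed of in polynomial time. The answer separates problems that the dichotomy treats alike.

\paragraph{Kernelization.}
A \emph{compression} of size $s(n)$ is a polynomial-time many-one reduction, to any decision problem, whose output has at most $s(n)$ bits. It is a \emph{kernel} if the output is an instance of the original problem. If all arities are at most $r$, merging repeated constraints leaves $\Oh(n^r)$ of them. Dell and van Melkebeek~\cite{DvM14} showed that the exponent $r$ is optimal for \textsc{Vertex Cover} in $r$-uniform hypergraphs, unless $\collapse$. Other problems compress much better, often because their constraints are captured by polynomials of low degree~\cite{JP19,CJP20}.

For \textsc{Max CSP} on the Boolean domain with polynomial weights, Jansen and W{\l}odarczyk~\cite{JW24} gave a complete answer. In every \textsf{NP}-hard case, the optimal exponent is the largest degree of a constraint written as a multilinear polynomial. Jansen, Roy, and W{\l}odarczyk~\cite{JRW21} then studied unbounded weights, again for Boolean constraints. The extension to larger domains was left open in~\cite{JW24}. To our knowledge, no classification was known even for $|D|=3$.

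\paragraph{Main result.}
We determine the exponent for every finite-valued language. To define it, restrict $\Gamma$ to a core (Lemma~\ref{lem:core}), and let $\Gamma^*$ be the closure of the restricted language under fixing, identifying, and permuting arguments. Call a pair $\{a,b\}$ of distinct values \emph{reversing} if some gadget over $\Gamma^*$ with two inputs is optimal exactly on the inputs $(a,b)$ and $(b,a)$. If we restrict each argument of a function in $\Gamma^*$ to a reversing pair, we get a function on a Boolean cube. Let $d_\Gamma$ be the largest degree of such a function, and let $d_\Gamma=0$ if no pair is reversing.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite-valued language over a finite domain. The integer $d_\Gamma$ is computable from $\Gamma$. If $d_\Gamma=0$, then \vcsp{} is solvable in polynomial time. Otherwise $d_\Gamma\geq2$ and the following hold.
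\begin{enumerate}
\item[(1)] A polynomial-time algorithm turns every instance of \vcsp{} with $n$ variables and total weight $W$ into an equivalent instance of \vcsp{} with $\Oh(n)$ variables, $\Oh(n^{d_\Gamma})$ constraints, and
\[
\Oh\bigl(n^{d_\Gamma}\log(nW)\bigr)\text{ bits}.
\]
\item[(2)] Unless $\collapse$, there is no $\eps>0$ for which \vcsp{} has a compression of size
\[
\Oh\bigl(n^{d_\Gamma-\eps}\bigr).
\]
This holds already for instances with $W=\Oh(n^{d_\Gamma+1})$.
\end{enumerate}
\end{theorem}

The case $d_\Gamma=0$ is the tractable side of the dichotomy in~\cite{TZ16}; the new statements are (1) and (2). We prove them by showing that \vcsp{} is equivalent to minimizing a Boolean polynomial of degree $d_\Gamma$, under reductions that change the number of variables by a constant factor. Under such reductions, the hard finite-valued problems therefore form a single chain (Corollary~\ref{cor:chain}).

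\paragraph{Lists.}
The theorem extends to languages that also contain an arbitrary family of hard lists, that is, crisp unary constraints. If $\Gamma$ is hard and contains all $\{0,1\}$-valued unary functions, the exponent has a simple description: it is the least $d$ such that every function of $\Gamma$ is a sum of functions of at most $d$ arguments. Both statements are proved in Corollary~\ref{cor:lists}.

\paragraph{Comparison with the Boolean case.}
On two elements there is only one pair. It is reversing in the hard cases, so $d_\Gamma$ is the degree used in~\cite{JW24}. Larger domains bring three new difficulties.
\begin{itemize}
\item \textbf{High degree can be harmless.} The terms of high degree may sit on a part of the domain that can be optimized in polynomial time. Appendix~\ref{app:example} gives, for every $r\geq3$, a core on three elements with degree $r$ and $d_\Gamma=2$. Adding a single unary function raises the exponent to $r$.
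\item \textbf{The kernel must solve part of the instance.} In that example, the space of objective functions has dimension $\Omega(n^r)$. Rewriting the objective in a smaller basis, which suffices for $|D|=2$, cannot give the bound.
\item \textbf{The easy and hard parts overlap.} They can share domain values, and the domain need not be a product of the two. We have to prove that the easy choices can be made without knowing the hard ones.
\end{itemize}

\paragraph{Origin of the techniques.}
Our approach comes from the work of Greilhuber, Marx, Osipov, Piecyk, Rz\k{a}\.zewski, and \v{Z}ivn\'y~\cite{GMO26}, who determine the optimal dependence on treewidth for conservative finite-valued languages. They link pairs of values by \emph{moves}, group the pairs into reversing and nonreversing \emph{blocks}, and show that different blocks do not interact. They also delete values using a linear program, and analyze this by blowing up a fractional solution into an integral solution of a larger instance. We use both ideas. They attribute moves to Esmer et al.~\cite{EFMR24}, and related graphs on pairs occur in~\cite{Tak10,KZ13}.

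The treatment of cores and constants follows~\cite{HKP14,TZ16}. The graph of definable two-element subsets of the domain, and its connectivity, come from~\cite{TZ16}. Instances whose variables are tuples or multisets of values are a standard tool for the basic LP~\cite{KOT12,KTZ15}. Fixing part of an optimal solution from an LP solution goes back to Nemhauser and Trotter~\cite{NT75}. Our main technical contribution is Theorem~\ref{thm:persistency}, together with the interpolation between two blow-ups that proves it.

\paragraph{Article structure.}
Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:moves} develops the structure of the domain. Section~\ref{sec:kernel} contains the algorithm, the lower bound, and the proof of Theorem~\ref{thm:main}.

\paragraph{AI usage.}
This article and its proofs were produced by an AI system.

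\section{Technical Overview}\label{sec:overview}

\paragraph{Three kinds of pairs.}
Without lists, we cannot confine a variable to an arbitrary pair of values. The pairs to which a gadget can confine it are called \emph{edges}, and they form a connected graph on the core. A \emph{move} is a gadget that copies a choice on one edge to a choice on another. An edge may take part in no move, it may be reversing, or it may take part in moves without being reversing. Edges of the last kind can be directed so that all moves respect the directions. We call them \emph{oriented}, and all other edges \emph{flat}. The components formed by the flat edges are the \emph{cells}.

Once every variable is confined to a cell, the objective has degree at most $\max\{1,d_\Gamma\}$, and we can collect its terms. So the task is to find, in polynomial time, the cells used by some optimal assignment.

\paragraph{Breaking ties.}
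Any two optimal assignments are joined by a sequence of optimal assignments in which each change either uses only flat edges, or uses only oriented edges in a common direction. There is a potential $\psi$ on the domain that is constant on cells and increases along oriented edges. Hence, if the total potential is the same for all optimal assignments, they all use the same cells. A small perturbation of the objective achieves this.

\paragraph{Two blow-ups.}
Let $\lambda$ be an optimal solution of the perturbed LP. We replace every variable by many copies and build two objectives $F_0$ and $F_1$ on the copies. The first arranges the constraints so that $\lambda$ becomes an optimal \emph{integral} assignment. The second places each constraint on all combinations of copies, so that it has the same optimum as the original instance. Both objectives have a symmetry group that is transitive on the copies of each variable. By uniqueness of the cells, all copies of a variable use the same cell.

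We then pass continuously from $F_0$ to $F_1$. Flat and oriented edges do not interact, so $F_1-F_0$ is the sum of a flat part and an oriented part. The oriented part vanishes whenever all copies of each variable share a cell. We deduce that the cells of the optimal assignments never change along the way. Thus the cells chosen by the LP are also those of an optimal assignment. The blow-ups may be exponentially large, but they occur only in the analysis.

\paragraph{The lower bound.}
Take a function that has degree $d_\Gamma$ on reversing pairs. Moves let us place a Boolean variable or its negation in any argument of this function, using a constant number of auxiliary variables per Boolean variable. Summing over all negation patterns of one parity isolates the top monomial with either sign. This expresses every polynomial of degree $d_\Gamma$.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Instances and reductions.}
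The language $\Gamma$ is fixed, and hidden constants may depend on it. After scaling and shifting, its functions take nonnegative integer values. We may round the target down to an integer. A target outside the range of possible costs makes the instance trivial, so we assume that it has $\Oh(\log W)$ bits.

In the problem \poly{}, we are given a multilinear polynomial of degree at most $d$ with integer coefficients, and we ask whether its minimum over $\{0,1\}$-assignments is at most a given target. Its total weight is the sum of the absolute values of the coefficients. A \emph{linear reduction} is a polynomial-time many-one reduction that maps instances with $n$ variables and total weight $W$ to instances with $\Oh(n)$ variables and total weight $(nW)^{\Oh(1)}$.

Apart from basic facts on linear programming, the proof of Theorem~\ref{thm:main} uses one external result.

\begin{theorem}[Dell and van Melkebeek~\cite{DvM14}]\label{thm:dvm}
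Let $d\geq2$ and $\eps>0$. Unless $\collapse$, deciding whether a $d$-uniform hypergraph on $N$ vertices has a vertex cover of at most a given size has no compression of size $\Oh(N^{d-\eps})$.
\end{theorem}

\paragraph{Cores and constants.}
The next two lemmas are known in substance~\cite{HKP14,TZ16}. We include proofs because we need to control the size of the reduction.

\begin{lemma}\label{lem:core}
One can compute a set $C\subseteq D$ and a system $Z$ of weighted constraints over $\Gamma$, on variables $(z_a)_{a\in C}$, with the following properties.
\begin{enumerate}
\item[(a)] Every instance of \vcsp{} has an optimal assignment with values in $C$.
\item[(b)] The assignment $z_a\mapsto a$ is optimal for $Z$. If $\pi:C\to C$ is such that $z_a\mapsto\pi(a)$ is optimal, then $\pi$ is a permutation and $f(\pi(\bar a))=f(\bar a)$ for all $f\in\Gamma$ and all tuples $\bar a$ over $C$.
\end{enumerate}
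\end{lemma}
\begin{proof}
Let $M$ be the matrix with a row for each $f\in\Gamma$ and each tuple $\bar a$ of arguments of $f$, a column for each map $\pi:D\to D$, and entries $f(\pi(\bar a))-f(\bar a)$. By Farkas' lemma, for each $\pi$ there is either a vector $\omega\geq0$ with $M\omega\leq0$ and $\omega_\pi>0$, or a vector $w\geq0$ with $w^{\top}M\geq0$ and $(w^{\top}M)_\pi>0$. Summing over $\pi$, we can compute rational vectors $\omega,w\geq0$ with
\[
M\omega\leq0,\qquad w^{\top}M\geq0,\qquad \omega_\pi+(w^{\top}M)_\pi>0\quad\text{for all }\pi.
\]
The column of the identity is zero, so $\omega\neq0$. Scale $\omega$ to a probability distribution and $w$ to an integer vector. Then
\begin{equation}\label{eq:unary}
\sum_\pi\omega_\pi f(\pi(\bar a))\leq f(\bar a)\qquad\text{for all }f\text{ and }\bar a.
\end{equation}
Hence every $\pi$ in the support of $\omega$ maps optimal assignments of any instance to optimal assignments. If one such $\pi$ is not surjective, restrict $\Gamma$ to its image and start again. This ends with a set $C$ satisfying (a), on which all maps in the support are permutations.

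Now the two sides of \eqref{eq:unary} have the same sum over $\bar a$, so \eqref{eq:unary} is always an equality. Consequently
\[
\sum_{\bar a}\sum_\pi\omega_\pi\bigl(f(\pi(\bar a))-f(\bar a)\bigr)^2
=2\sum_{\bar a}f(\bar a)^2-2\sum_{\bar a}f(\bar a)\sum_\pi\omega_\pi f(\pi(\bar a))=0,
\]
and each $\pi$ in the support preserves $f$. Let $Z$ contain $f(z_{a_1},\dots,z_{a_r})$ with weight $w_{f,\bar a}$ whenever this weight is positive. The cost of $\pi$ exceeds that of the identity by $(w^{\top}M)_\pi\geq0$. If this is zero, then $\omega_\pi>0$, which proves (b).
\end{proof}

Fix such a set $C$, called a \emph{core}. Let $\Gamma^*$ be the finite language over $C$ obtained by restricting the functions of $\Gamma$ to $C$ and then fixing, identifying, and permuting arguments in all ways. \textbf{In constraints over $\Gamma^*$, we always assume that the variables of a scope are distinct.}

\begin{lemma}\label{lem:constants}
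Every instance of \vcsp{} is equivalent to an instance of \vcsp[\Gamma^*] with the same variables and weights. Conversely, \vcsp[\Gamma^*] reduces in polynomial time to \vcsp{} by adding $\Oh(1)$ variables and constraints and multiplying the total weight by $\Oh(1)$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:core}(a). For the second, write each constraint as a function of $\Gamma$ applied to variables and constants, and replace every constant $a$ by $z_a$. Add one copy of $Z$, multiplied by an integer $\Oh(W)$ that exceeds the maximum total cost of the other constraints. Some optimal assignment takes values in $C$, and it must be optimal on $Z$. Applying the inverse of the permutation from Lemma~\ref{lem:core}(b), we may assume that it maps each $z_a$ to $a$. So the optimum changes by a known constant.
\end{proof}

Until Section~\ref{sec:mainproof} we work with $\Gamma^*$, and we write $D$ for its domain $C$.

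\paragraph{Definable sets.}
A \emph{gadget} is a nonnegative rational combination $F(\bar x,\bar y)$ of constraints over $\Gamma^*$, plus a rational constant. It \emph{expresses} the function $\min_{\bar y}F(\bar x,\bar y)$. Expressible functions are closed under nonnegative rational combinations, minimizing over an argument, and fixing an argument. A set $O\subseteq D^X$ is \emph{definable} if it is the set of minimizers of an expressible function. We use the following facts.
\begin{itemize}
\item The set $D^X$ is definable, and so are products and projections of definable sets.
\item If $O$ is definable and $g$ is expressible, then the set of minimizers of $g$ on $O$ is definable. To see this, add to $g$ a large multiple of a function defining $O$.
\item Every $a\in D$ is the unique minimizer of an expressible unary function $u_a$. To see this, fix $z_b=b$ in $Z$ for all $b\neq a$.
\end{itemize}

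\section{Moves and Cells}\label{sec:moves}

We first adapt the moves of~\cite{EFMR24,GMO26} to languages without lists.

\begin{definition}[Edges and moves]
An \emph{edge} is a definable two-element subset of $D$. For $a\neq b$ and $a'\neq b'$, there is a \emph{move} $(a,b)\moves(a',b')$ if the set $\{(a,a'),(b,b')\}$ is definable. An edge $\{a,b\}$ is \emph{inert} if $(a,b)$ occurs in no move, \emph{reversing} if $(a,b)\moves(b,a)$, and \emph{oriented} otherwise. Inert and reversing edges are \emph{flat}. A \emph{cell} is a connected component of the graph on $D$ formed by the flat edges.
\end{definition}

By projection, both pairs in a move are edges. The relation $\moves$ is symmetric, and $(a,b)\moves(a',b')$ is the same statement as $(b,a)\moves(b',a')$. It is also transitive: if $g$ defines $(a,b)\moves(a',b')$ and $g'$ defines $(a',b')\moves(a'',b'')$, then $\min_y(g(x,y)+g'(y,z))$ defines $(a,b)\moves(a'',b'')$.

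So $\moves$ is an equivalence relation on the orderings of non-inert edges, and reversal of pairs permutes its classes. A class together with its reversal is a \emph{block}. The edges of a block are either all reversing or all oriented. A block of oriented edges consists of two classes. We choose one of them and call its pairs \emph{forward}. Thus each oriented edge has exactly one forward ordering, and moves take forward pairs to forward pairs.

The next lemma is the normalization argument of~\cite{KZ13,TZ16,GMO26}.

\begin{lemma}\label{lem:interaction}
Let $\{a,b\}$ and $\{a',b'\}$ be edges. If an expressible binary function $g$ satisfies
\[
g(a,a')+g(b,b')<g(a,b')+g(b,a'),
\]
then $(a,b)\moves(a',b')$.
\end{lemma}
\begin{proof}
Consider the table of $g$ on the definable set $\{a,b\}\times\{a',b'\}$. Adding a nonnegative multiple of $u_a$ or $u_b$ in the first argument shifts one row relative to the other by any desired rational amount. The same holds for columns. We can therefore arrange that $g(a,a')=g(b,b')$ and $g(a,b')=g(b,a')$. These shifts preserve the assumed inequality, so the minimizers in the table are $(a,a')$ and $(b,b')$.
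\end{proof}

\paragraph{Walking between optimal assignments.}
A \emph{step} is a definable two-element set $\{s,t\}\subseteq D^X$. By projection, $\{s(x),t(x)\}$ is an edge whenever $s(x)\neq t(x)$. If $s$ and $t$ differ at two coordinates $x$ and $y$, then $(s(x),t(x))\moves(s(y),t(y))$. So there are two kinds of steps. In a \emph{flat step}, all these edges are flat. In an \emph{oriented step}, after exchanging $s$ and $t$ if necessary, all the pairs $(s(x),t(x))$ with $s(x)\neq t(x)$ are forward.

\begin{lemma}\label{lem:connected}
Any two members of a definable set $O\subseteq D^X$ are joined by a path of steps contained in $O$. In particular, the edges form a connected graph on $D$.
\end{lemma}
\begin{proof}
We use induction on $|O|$, the case $|O|\leq2$ being trivial. For $s\in O$, the expressible function $h_s(y)=\sum_{x\in X}u_{s(x)}(y(x))$ has the unique minimizer $s$. Let $s,t\in O$ be distinct. As $\theta$ runs from $0$ to $1$, the set of minimizers of $(1-\theta)h_s+\theta h_t$ on $O$ changes only at finitely many rational points. The set at such a point contains the sets on both sides. We obtain a sequence of definable subsets of $O$, from $\{s\}$ to $\{t\}$, in which consecutive sets intersect. If all of them are proper subsets of $O$, induction joins $s$ to $t$.

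Otherwise, on $O$, the function $h_t$ is a negative multiple of $h_s$ plus a constant. Call $s$ and $t$ \emph{opposite} in this case. Then $t$ is the unique maximizer of $h_s$ on $O$, so every member has at most one opposite. A third member of $O$ is thus opposite to neither $s$ nor $t$, and it is joined to both.
\end{proof}

\begin{lemma}\label{lem:potential}
There are expressible unary functions $u'$ and $u''$ such that $\psi=u'-u''$ satisfies $\psi(a)<\psi(b)$ for every forward pair $(a,b)$, and $\psi(a)=\psi(b)$ for every flat edge $\{a,b\}$.
\end{lemma}
\begin{proof}
For a forward pair $e=(a_0,b_0)$, let $g_e$ define the move $e\moves e$, and put $\psi_e(y)=g_e(a_0,y)-g_e(b_0,y)$. Then $\psi_e(a_0)<0<\psi_e(b_0)$. If $\{a,b\}$ is any edge with $\psi_e(a)<\psi_e(b)$, then Lemma~\ref{lem:interaction} gives $e\moves(a,b)$, so $(a,b)$ is forward. Hence $\psi_e$ is constant on each flat edge and does not decrease along any forward pair. Let $u'$ be the sum of the functions $g_e(a_0,\cdot)$, and $u''$ the sum of the functions $g_e(b_0,\cdot)$, over all forward pairs $e$.
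\end{proof}

We fix $u'$, $u''$, and $\psi$ from now on.

\begin{corollary}\label{cor:samecell}
Let $O\subseteq D^X$ be definable, and let $\alpha_x>0$ for $x\in X$. If $\sum_x\alpha_x\psi(s(x))$ is the same for all $s\in O$, then for each $x$ the values $s(x)$ with $s\in O$ lie in one cell.
\end{corollary}
\begin{proof}
An oriented step changes the sum, so all steps in $O$ are flat. Apply Lemma~\ref{lem:connected}.
\end{proof}

\paragraph{Mixed differences.}
Identify each $a\in D$ with a unit vector of $\Q^D$, and extend every $f\in\Gamma^*$ to a multilinear function on vectors. For example,
\[
f(b-a,b'-a')=f(b,b')-f(b,a')-f(a,b')+f(a,a').
\]
Let $V_\fl$ and $V_\ori$ be the spans of the vectors $b-a$ over all flat edges and over all oriented edges $\{a,b\}$, respectively. Since the edges connect $D$, the space $V=V_\fl+V_\ori$ consists of all vectors with coordinate sum zero.

\begin{lemma}\label{lem:vanish}
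A function $f\in\Gamma^*$ vanishes on every tuple of vectors that has entries $p$ and $q$ in two different positions, in each of the following cases:
\begin{enumerate}
\item[(a)] $p\in V_\fl$ and $q\in V_\ori$;
\item[(b)] $p\in V_\fl\cap V_\ori$ and $q\in V$;
\item[(c)] $p=b-a$ for an inert edge $\{a,b\}$, and $q\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) and (c), multilinearity lets us assume that $p$ and $q$ are differences along edges and that the other arguments are elements of $D$. Fixing those arguments gives a binary function of $\Gamma^*$. If the value were nonzero, Lemma~\ref{lem:interaction} would give a move between suitable orderings of the two edges. But no move joins a flat edge to an oriented edge, and no move involves an inert edge. For (b), split $q$ into a vector of $V_\fl$ and a vector of $V_\ori$, and apply (a) to both.
\end{proof}

\begin{definition}[The exponent $d_\Gamma$]\label{def:exponent}
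If there is no reversing edge, let $d_\Gamma=0$. Otherwise, let $d_\Gamma$ be the largest $d$ for which there are a $d$-ary $f\in\Gamma^*$ and reversing edges $\{a_j,b_j\}$ with $f(b_1-a_1,\dots,b_d-a_d)\neq0$.
\end{definition}

The degree of a function on a Boolean cube is the largest order of a nonzero mixed difference. As $\Gamma^*$ is closed under fixing arguments, this definition agrees with the one in the introduction.

\begin{lemma}\label{lem:two}
For every reversing edge $\{a,b\}$, there are a binary $f\in\Gamma^*$ and a reversing edge $\{a',b'\}$ with $f(b-a,b'-a')\neq0$. Hence $d_\Gamma\geq2$ if a reversing edge exists.
\end{lemma}
\begin{proof}
It suffices to find any edge $\{a',b'\}$ with this property, since Lemma~\ref{lem:interaction} then puts it in the block of $\{a,b\}$. Suppose there is none. As the edges connect $D$, the effect on any constraint of changing a variable from $a$ to $b$ is independent of the other variables. So $g(b,y)-g(a,y)$ is independent of $y$ for every expressible binary $g$. But if $g$ defines $(a,b)\moves(b,a)$, this difference is negative for $y=a$ and positive for $y=b$.
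\end{proof}

\begin{lemma}\label{lem:computable}
The number $d_\Gamma$ is computable from $\Gamma$.
\end{lemma}
\begin{proof}
It suffices to decide whether $\{(a,b),(b,a)\}$ is definable. Given a gadget for it, choose optimal assignments $s$ and $t$ extending the two inputs. Identify auxiliary variables that have the same pair of values under $s$ and $t$. This keeps $s$ and $t$ and creates no new assignments, so the gadget defines the same set. We may therefore take the auxiliary variables to be indexed by $D^2$, with $s$ and $t$ acting on them as the two projections. There are finitely many possible constraints on these variables. We need nonnegative weights under which $s$ and $t$ are optimal and all assignments with other inputs are strictly worse. This is a finite system of weak and strict linear inequalities.
\end{proof}

\section{Kernels for Finite-Valued Languages}\label{sec:kernel}

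\subsection{The Algorithm}

Let $I$ be an instance of \vcsp[\Gamma^*]. For a constraint $c$, write $f_c$ for its function and $w_c$ for its weight. For a distribution $\mu$ and a function $h$, write $\mu(h)$ for the expectation of $h$.

\subsubsection*{Choosing a Cell for Every Variable}

\begin{linearprogram}[Basic relaxation with tie-breaking]\label{lp}
A feasible solution $\lambda$ consists of a probability distribution $\lambda_v$ on $D$ for every variable $v$, and a distribution $\lambda_c$ on $D^r$ for every constraint $c$ with scope $(v_1,\dots,v_r)$. The $i$th marginal of $\lambda_c$ must be $\lambda_{v_i}$. Minimize, in lexicographic order, the triple
\[
\Bigl(\ \sum_c w_c\lambda_c(f_c),\quad \sum_v\lambda_v(u'+u''),\quad \sum_v\lambda_v(\psi)\ \Bigr).
\]
\end{linearprogram}

A rational optimal solution can be found in polynomial time by solving three linear programs in turn.

\begin{theorem}[Persistency]\label{thm:persistency}
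Let $\lambda$ be a rational optimal solution of Linear program~\ref{lp}. For every variable $v$, the support of $\lambda_v$ lies in a single cell $L_v$. Moreover, $I$ has an optimal assignment $z$ with $z(v)\in L_v$ for all $v$.
\end{theorem}
\begin{proof}
\emph{Perturbing the objective.}
Let $A_1,A_2,A_3$ be the three objectives, and view the assignments of $I$ as integral LP solutions. The feasible polytope has finitely many vertices and there are finitely many assignments. So we can fix a small rational $\eta>0$ such that, for every sufficiently small rational $\eps\in(0,\eta)$, the \emph{perturbed objective} $A_1+\eta A_2+\eps A_3$ has two properties:
\begin{itemize}
\item $\lambda$ minimizes it among all LP solutions;
\item every assignment that minimizes it among all assignments is optimal for $I$.
\end{itemize}
We choose $\eps$ later. Note that $\eta(u'+u'')+\eps\psi=(\eta+\eps)u'+(\eta-\eps)u''$ is expressible.

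\medskip\noindent\emph{Building the two blow-ups.}
Let $m$ be a common denominator of all entries of $\lambda$. For each variable $v$, let $X_v$ be the set of pairs $(v,\bar a)$, where $\bar a\in D^m$ contains each $a\in D$ exactly $m\lambda_v(a)$ times. Put $X=\bigcup_vX_v$.

For a constraint $c$ with scope $(v_1,\dots,v_r)$, let $T^1_c=X_{v_1}\times\dots\times X_{v_r}$, and view its members as $r\times m$ matrices. Let $T^0_c$ consist of the matrices in which each $\bar b\in D^r$ occurs exactly $m\lambda_c(\bar b)$ times as a column. By the marginal conditions, $T^0_c$ is a nonempty subset of $T^1_c$. The symmetric group $S_m$ acts by permuting the $m$ positions. It is transitive on each $X_v$ and preserves $T^0_c$ and $T^1_c$. Hence the $i$th entry of a uniformly random member of either set is uniform in $X_{v_i}$.

For $s:X\to D$ and $k\in\{0,1\}$, define
\[
F_k(s)=\sum_cw_c\E_{\bar x\in T^k_c}f_c(s(\bar x)),\qquad
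P(s)=\sum_v\E_{x\in X_v}(u'+u'')(s(x)),\qquad
\Psi(s)=\sum_v\E_{x\in X_v}\psi(s(x)),
\]
and put $G=F_1-F_0$. For $\theta\in[0,1]$, let $O_\theta$ be the set of minimizers of
\begin{equation}\label{eq:objective}
F_0+\theta G+\eta P+\eps\Psi=(1-\theta)F_0+\theta F_1+\eta P+\eps\Psi.
\end{equation}
Each $O_\theta$ is invariant under $S_m$. For $\theta'$ slightly larger than $\theta$, the set $O_{\theta'}$ consists of the minimizers of $G$ on $O_\theta$. For $\theta'$ slightly smaller, it consists of the maximizers. The function \eqref{eq:objective} is expressible for rational $\theta$. For irrational $\theta$, the function $G$ is constant on $O_\theta$, so $O_\theta=O_{\theta'}$ for a nearby rational $\theta'$. Thus every $O_\theta$ is definable. Corollary~\ref{cor:samecell} and the transitivity of $S_m$ now give:
\begin{equation}\label{eq:star}
\text{if $\Psi$ is constant on $O_\theta$, then for each $v$ the set $\{s(x):s\in O_\theta,\ x\in X_v\}$ lies in one cell.}
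\end{equation}

\medskip\noindent\emph{The two endpoints.}
Any $s:X\to D$ gives a feasible LP solution, namely the distributions of $s(x)$ for uniform $x\in X_v$ and of $s(\bar x)$ for uniform $\bar x\in T^0_c$. Its perturbed objective is the value of \eqref{eq:objective} at $\theta=0$. The assignment $s_0(v,\bar a)=a_1$ gives $\lambda$ itself. So $s_0\in O_0$, and $s_0(X_v)$ is the support of $\lambda_v$.

At $\theta=1$, the value of \eqref{eq:objective} is the expected perturbed objective of the assignment of $I$ that gives each $v$ the value $s(x)$, for independent uniform $x\in X_v$. Let $z$ be an assignment of $I$ that minimizes the perturbed objective. Then $z$ is optimal for $I$, and $O_1$ contains the assignment $s_1$ that equals $z(v)$ on all of $X_v$.

\medskip\noindent\emph{Splitting $G$.}
Using the multilinear extensions of the functions $f_c$, extend $G$ to all maps $y:X\to\Q^D$ whose values have coordinate sum one. It has two properties.
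\begin{enumerate}
\item[(G1)] If $y$ is constant on each $X_v$, then $G(y)=0$.
\item[(G2)] Adding a vector $p\in V_\fl\cap V_\ori$ to one value $y(x)$ does not change $G$.
\end{enumerate}
The first is immediate. For the second, let $x\in X_v$ and let $c$ contain $v$. By Lemma~\ref{lem:vanish}(b), the value of $f_c$ with $p$ in the position of $v$ is a constant $\gamma_c$, whichever vectors of coordinate sum one occupy the other positions. So $c$ contributes the same change $w_c\gamma_c/|X_v|$ to $F_0$ and to $F_1$.

Fix $o\in D$, and write every $a\in D$ as $a=o+p(a)+q(a)$ with $p(a)\in V_\fl$ and $q(a)\in V_\ori$. For $s:X\to D$, put
\[
G_\fl(s)=G(o+p\circ s),\qquad G_\ori(s)=G(o+q\circ s).
\]
Expand $G(s)$ by multilinearity. By Lemma~\ref{lem:vanish}(a), every term containing both a $p$ and a $q$ vanishes. The terms containing neither add up to $G(o)=0$. Therefore
\[
G=G_\fl+G_\ori.
\]
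If $\{a,b\}$ is a flat edge, then $q(b)-q(a)=(b-a)-(p(b)-p(a))$ lies in $V_\fl\cap V_\ori$. By (G2), the value $G_\ori(s)$ depends only on the cells of the values $s(x)$. In the same way, $p(b)-p(a)\in V_\fl\cap V_\ori$ for every oriented edge. Together with (G1), we obtain:
\begin{enumerate}
\item[(G3)] Flat steps preserve $G_\ori$, and oriented steps preserve $G_\fl$.
\item[(G4)] If $s(X_v)$ lies in one cell for each $v$, then $G_\ori(s)=0$.
\end{enumerate}

\noindent\emph{Choosing $\eps$.}
Say that assignments \emph{tie at $\theta$} if \eqref{eq:objective} takes the same value on them. Choose $\eps$ so that none of the following occurs:
\begin{enumerate}
\item[(i)] two assignments with different $\Psi$ tie at $\theta=0$ or at $\theta=1$;
\item[(ii)] two assignments with equal $G$ and different $\Psi$ tie at some $\theta$;
\item[(iii)] three assignments whose points $(G,\Psi)$ are not collinear tie at some $\theta$.
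\end{enumerate}
In each case the assignments involved determine $\eps$. As $X$ does not depend on $\eps$, only finitely many values are excluded.

\medskip\noindent\emph{The cells do not change.}
We claim that $\Psi$ is constant on every $O_\theta$. Suppose this fails for some $\theta$. Then $0<\theta<1$ by (i), and $G$ is not constant on $O_\theta$ by (ii). By (iii), the points $(G(s),\Psi(s))$ with $s\in O_\theta$ lie on a line, which is neither horizontal nor vertical. So two members of $O_\theta$ have equal $G$ if and only if they have equal $\Psi$.

A flat step in $O_\theta$ preserves $\Psi$, and hence $G$. It also preserves $G_\ori$, so it preserves $G_\fl$. An oriented step preserves $G_\fl$ by (G3). By Lemma~\ref{lem:connected}, the function $G_\fl$ is constant on $O_\theta$.

For small $\delta>0$, the sets $O_{\theta+\delta}$ and $O_{\theta-\delta}$ consist of the minimizers and the maximizers of $G$ on $O_\theta$. On each of them $G$ is constant, and so is $\Psi$. By \eqref{eq:star} and (G4), the function $G_\ori$ vanishes on both. Thus the minimum and the maximum of $G$ on $O_\theta$ both equal the constant value of $G_\fl$. This contradiction proves the claim.

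By \eqref{eq:star}, each $\theta$ now determines a cell $L_v(\theta)$ for every $v$. Since $O_{\theta'}\subseteq O_\theta$ for $\theta'$ near $\theta$, this cell is locally constant in $\theta$, and hence constant on $[0,1]$. It contains both $s_0(X_v)$, which is the support of $\lambda_v$, and $s_1(X_v)=\{z(v)\}$.
\end{proof}

\subsubsection*{Collecting Terms}

\begin{lemma}\label{lem:degree}
Let $f\in\Gamma^*$ have arity $r$, and let $L_1,\dots,L_r$ be cells. On $L_1\times\dots\times L_r$, the function $f$ is a sum of integer-valued functions of at most $\max\{1,d_\Gamma\}$ arguments each.
\end{lemma}
\begin{proof}
Choose $o_i\in L_i$, write $x_i=o_i+(x_i-o_i)$, and expand. This gives one term for each $S\subseteq\{1,\dots,r\}$, with $x_i-o_i$ in the positions of $S$ and $o_i$ elsewhere. The term is integer-valued and depends only on the arguments in $S$. Suppose $|S|>\max\{1,d_\Gamma\}$. Each $x_i-o_i$ is a sum of differences along flat edges, so we expand once more. A summand containing an inert edge vanishes by Lemma~\ref{lem:vanish}(c). A summand containing only reversing edges vanishes by Definition~\ref{def:exponent}.
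\end{proof}

\begin{lemma}\label{lem:topoly}
If $d_\Gamma=0$, then \vcsp[\Gamma^*] is solvable in polynomial time. Otherwise, it reduces in polynomial time to \poly[d_\Gamma] with $\Oh(n)$ variables and total weight $\Oh(nW)$.
\end{lemma}
\begin{proof}
Solve Linear program~\ref{lp} and restrict every $v$ to its cell $L_v$. By Theorem~\ref{thm:persistency}, the optimum is unchanged. Rewrite every constraint using Lemma~\ref{lem:degree}. If $d_\Gamma=0$, each term has at most one argument, and we optimize the variables separately.

Otherwise, introduce a Boolean variable $y_{v,a}$ for each $v$ and each $a\in L_v$. Replace a term $h(v_1,\dots,v_k)$ by $\sum_{\bar a}h(\bar a)\prod_iy_{v_i,a_i}$. The weighted sum of these polynomials has degree at most $d_\Gamma$ and total weight $K=\Oh(W)$. Add the multilinear form of
\[
(2K+1)\sum_v\Bigl(1-\sum_{a\in L_v}y_{v,a}\Bigr)^2.
\]
Every minimizer then selects exactly one value for each variable, so the minimum equals the optimum of $I$. The degree stays at most $d_\Gamma$ because $d_\Gamma\geq2$.
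\end{proof}

\subsection{The Lower Bound}

The next reduction gives the lower bound, and it also returns the output of Lemma~\ref{lem:topoly} to the original problem.

\begin{lemma}\label{lem:frompoly}
Let $d=d_\Gamma\geq2$. An instance of \poly{} with $N$ variables and total weight $K\geq1$ can be turned in polynomial time into an equivalent instance of \vcsp[\Gamma^*] with $\Theta(N)$ variables, $\Oh(N^d)$ constraints, and total weight $\Oh(NK)$.
\end{lemma}
\begin{proof}
Choose $f\in\Gamma^*$ and reversing edges $\{a_j^-,a_j^+\}$, for $1\leq j\leq d$, such that
\[
\beta=f(a_1^+-a_1^-,\dots,a_d^+-a_d^-)>0.
\]
The sign can be arranged by exchanging $a_1^-$ and $a_1^+$. For $j\geq2$, expand the differences in all positions other than $1$ and $j$. Some way of fixing those positions leaves a nonzero mixed difference, so the first and the $j$th edge lie in one block by Lemma~\ref{lem:interaction}. This block is reversing. Hence, for every $j\geq1$ and every sign $\tau$, the set
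\[
R_j^\tau=\{(a_1^\sigma,a_j^{\tau\sigma}):\sigma\in\{-1,+1\}\}
\]
is definable.

Substitute $(1+\sigma_i)/2$ for the $i$th Boolean variable, multiply the polynomial and the target by $2^d$, and move the constant term into the target. We obtain an integer polynomial in signs $\sigma_1,\dots,\sigma_N$ of total weight $\Oh(K)$. Put $\sigma_0=1$ and pad every monomial to the form $\gamma\,\sigma_{i_1}\cdots\sigma_{i_d}$.

For $0\leq i\leq N$, create a variable $x_i$. For all $j$ and $\tau$, create a variable $x_{i,j}^\tau$ and place a gadget defining $R_j^\tau$ on $(x_i,x_{i,j}^\tau)$. Also place a gadget for $u_{a_1^+}$ on $x_0$. Apart from the auxiliary variables, the assignments that are optimal for all these gadgets are exactly those with $x_i=a_1^{\sigma_i}$ and $x_{i,j}^\tau=a_j^{\tau\sigma_i}$, for a sign vector with $\sigma_0=1$.

For each monomial $\gamma\,\sigma_{i_1}\cdots\sigma_{i_d}$ and each sign vector $(\tau_1,\dots,\tau_d)$ whose product is the sign of $\gamma$, add the constraint
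\[
f\bigl(x_{i_1,1}^{\tau_1},\dots,x_{i_d,d}^{\tau_d}\bigr)
\]
with weight $|\gamma|$. Let $\alpha$ be the sum of $f(a_1^{\rho_1},\dots,a_d^{\rho_d})$ over all sign vectors $\rho$. The sum over the vectors with product $\xi$ is $(\alpha+\xi\beta)/2$. So, on the assignment that encodes $\sigma$, the constraints of the monomial cost
\[
\frac{\alpha|\gamma|}{2}+\frac{\beta}{2}\,\gamma\,\sigma_{i_1}\cdots\sigma_{i_d}.
\]

Under any assignment, the constraints of all monomials together cost $\Oh(K)$. Multiply the gadgets by a sufficiently large integer $\Oh(K)$ that also clears their denominators. Then every optimal assignment is optimal for all gadgets. The optimum is therefore a known constant plus $\beta/2$ times the minimum of the polynomial, and we set the target accordingly. There are $\Theta(N)$ gadgets of constant size and $\Oh(N^d)$ monomials, which gives the stated bounds.
\end{proof}

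\subsection{The Main Theorem}\label{sec:mainproof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Computability is Lemma~\ref{lem:computable}. If $d_\Gamma=0$, apply Lemmas~\ref{lem:constants} and~\ref{lem:topoly}. Otherwise $d=d_\Gamma\geq2$ by Lemma~\ref{lem:two}.

For (1), compose the reductions
\[
\vcsp\ \longrightarrow\ \vcsp[\Gamma^*]\ \longrightarrow\ \poly\ \longrightarrow\ \vcsp[\Gamma^*]\ \longrightarrow\ \vcsp
\]
of Lemmas~\ref{lem:constants}, \ref{lem:topoly}, and~\ref{lem:frompoly}. The output has $\Oh(n)$ variables, $\Oh(n^d)$ constraints, and total weight $\Oh(n^2W)$. Each constraint takes $\Oh(\log(nW))$ bits.

For (2), take a $d$-uniform hypergraph on $N$ vertices, and consider the polynomial
\[
\sum_v(1-y_v)+\sum_{e}\prod_{v\in e}y_v,
\]
where $v$ ranges over the vertices and $e$ over the hyperedges. Its minimum is the size of a smallest vertex cover, since a hyperedge missed by $\{v:y_v=0\}$ can be covered by one more vertex. Its total weight is $\Oh(N^d)$. Lemmas~\ref{lem:frompoly} and~\ref{lem:constants} give an equivalent instance of \vcsp{} with $n=\Theta(N)$ and $W=\Oh(N^{d+1})$. The claim follows from Theorem~\ref{thm:dvm}.
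\end{proof}

\begin{corollary}\label{cor:chain}
Let $\Gamma$ and $\Delta$ be finite-valued languages with $d_\Gamma,d_\Delta\geq2$. If $d_\Gamma\leq d_\Delta$, there is a linear reduction from \vcsp{} to \vcsp[\Delta]. If $d_\Gamma>d_\Delta$, there is none unless $\collapse$.
\end{corollary}
\begin{proof}
In the first case, reduce through \poly[d_\Delta]. In the second, a linear reduction followed by the kernel for $\Delta$ would compress instances of polynomial weight to $\Oh(n^{d_\Delta}\log n)$ bits, and Theorem~\ref{thm:main}(2) applies.
\end{proof}

\begin{corollary}\label{cor:lists}
Let $\Gamma$ be a finite-valued language over $D$.
\begin{enumerate}
\item[(a)] If any family of crisp unary constraints is added to $\Gamma$, the conclusions of Theorem~\ref{thm:main} hold for the resulting problem, with a computable exponent.
\item[(b)] If $\Gamma$ contains all $\{0,1\}$-valued unary functions and $d_\Gamma\neq0$, then $d_\Gamma$ is the least $d$ such that every $f\in\Gamma$ is a sum of functions of at most $d$ arguments.
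\end{enumerate}
\end{corollary}
\begin{proof}
(a) Let $\mathcal L$ consist of $D$ and all nonempty intersections of the permitted lists. On the domain $\prod_{L\in\mathcal L}L$, let $\widehat\Gamma$ contain the functions $f(x_1[L_1],\dots,x_r[L_r])$ for all $f\in\Gamma$ and $L_i\in\mathcal L$. Here $x[L]$ is the coordinate of $x$ indexed by $L$. An instance with an empty list is infeasible. Any other instance with lists becomes an instance of \vcsp[\widehat\Gamma] by using, at each variable, only the coordinate indexed by its list. Conversely, a variable of \vcsp[\widehat\Gamma] is replaced by $|\mathcal L|$ variables with lists. Both translations preserve the optimum, so we can apply Theorem~\ref{thm:main} to $\widehat\Gamma$.

(b) The core is $D$, and every pair is an edge. Let $\{a,b\}$ be reversing. If some edge is oriented, there is a value $a'$ with $\psi(a')\neq\psi(a)=\psi(b)$. Then $\{a,a'\}$ and $\{b,a'\}$ are oriented, so $b-a\in V_\fl\cap V_\ori$. This contradicts Lemmas~\ref{lem:vanish}(b) and~\ref{lem:two}. Hence $D$ is a single cell, and $d_\Gamma$ arguments suffice by Lemma~\ref{lem:degree}. If fewer sufficed for $\Gamma$, they would suffice for $\Gamma^*$, and all mixed differences of order $d_\Gamma$ would vanish.
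\end{proof}

\appendix

\section{The Exponent Can Be Smaller Than the Degree}\label{app:example}

The following language shows that the Boolean formula for the exponent fails on three elements, even after passing to a core.

\begin{example}
Let $D=\{-1,0,1\}$ and $r\geq3$. Write $x^+$ and $x^-$ for the indicators of $x=1$ and $x=-1$. Let $\Gamma$ consist of
\[
1+x,\qquad 1-x,\qquad |x-y|,\qquad x^-y^-,\qquad \max\{x_1^+,\dots,x_r^+\}.
\]
The last function is not a sum of functions of fewer than $r$ arguments. The values $-1$, $1$, and $0$ are the unique minimizers of the one-variable instances $1+x$, $1-x$, and $x^-+x^+$, so the core is $D$. The function $x^+$ defines the edge $\{-1,0\}$, and Lemma~\ref{lem:interaction} applied to $x^-y^-$ shows that this edge is reversing.

No other pair is reversing. Let $s$ and $t$ be optimal assignments of a gadget, where fixed arguments are viewed as variables on which $s$ and $t$ agree. Wherever $s$ and $t$ have opposite nonzero values, set both to $0$. This preserves their total unary cost and does not increase the last two functions. It also does not increase $|s(x)-s(y)|+|t(x)-t(y)|$. This is clear if both or neither of $x,y$ change. If only $x$ changes, say from $(s(x),t(x))=(1,-1)$, the sum goes from $2-s(y)+t(y)$ to $|s(y)|+|t(y)|$. This is an increase only for $(s(y),t(y))=(1,-1)$, which is excluded. So the new assignments are optimal, and $\{-1,1\}$ is not an edge.

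Now $s$ and $t$ nowhere have opposite nonzero values. Keep the sets on which they equal $-1$, and replace the sets on which they equal $1$ by their intersection and their union. Every function of $\Gamma$ is a function of the $x^-$ plus a submodular function of the $x^+$, so both assignments remain optimal. Thus a gadget that is optimal on the inputs $(0,1)$ and $(1,0)$ is also optimal on $(0,0)$, and $\{0,1\}$ is not reversing.

When each argument is fixed or restricted to $\{-1,0\}$, the $r$-ary function is constant. Hence $d_\Gamma=2$, and \vcsp{} has a kernel with $\Oh(n^2)$ constraints for every $r$.

Finally, add the indicator of $x=0$ to the language. It defines the edge $\{-1,1\}$, which $x^-y^-$ places in the block of $\{-1,0\}$. This edge is therefore reversing. The $r$-ary function has degree $r$ on it, so the exponent becomes $r$.
\end{example}

\end{document}
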